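\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathbb I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MSE}{\operatorname{MSE}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The Normalized Power Prior Attains the Optimal\\ Risk Frontier for Borrowing Historical Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A method for borrowing historical data should be nearly as accurate as pooling when the studies agree, and should lose little when they conflict. We determine the best trade-off between these objectives, over all estimators, in the $p$-dimensional normal model. Given a bound $M\ge p$ on the standardized worst-case mean squared error, we find the smallest possible excess risk over pooling, up to a factor that tends to one as $M\to\infty$, uniformly in $p$. We then prove that the normalized power prior with a beta prior on the discounting parameter attains this frontier, and we give the shape parameters. In particular, when the ratio $n_0/n$ of historical to current sample size is large, one can match pooling under agreement and never do worse than ignoring the historical data once $p$ exceeds about $6.52\log(n_0/n)$, and this constant is sharp. As $n_0/n\to\infty$ with $p$ fixed, a given beta prior is efficient if and only if its first shape parameter is less than two, while test-then-pool has efficiency $1/e$. We transfer the optimality result to generalized linear models and find the exponent of the frontier for arbitrary designs and quadratic losses.
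\end{abstract}

\section{Introduction}

The power prior \citep{IC00} brings historical data $D_0$ into a current analysis through the tempered likelihood $L(\theta|D_0)^{a_0}$, with $0\le a_0\le1$. The normalized power prior (NPP) \citep{Duan06,Neu09} lets the data inform $a_0$ by taking
\[
\pi(\theta,a_0|D_0)=\frac{L(\theta|D_0)^{a_0}\pi_0(\theta)}{\int L(\vartheta|D_0)^{a_0}\pi_0(\vartheta)\,d\vartheta}\,\pi(a_0).
\]
The usual choice of $\pi(a_0)$ is a $\operatorname{beta}(\alpha_0,\beta_0)$ distribution. \citet{Pawel23} show that the posterior of $a_0$ fails to concentrate at one even for identical datasets, which has raised doubts about whether the NPP borrows enough. \citet{Shen23} extend this finding to generalized linear models (GLMs). They also choose $(\alpha_0,\beta_0)$ numerically so as to balance borrowing under agreement against protection under a specified conflict. Their priors are optimal within the beta family. \citet{Reznik26} finds the best fixed $a_0$ under logarithmic loss when the conflict is known. These works leave open how well any method can meet the two objectives, and how close the NPP comes to that limit.

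The limit is a restricted risk problem in the sense of \citet{HL52}. \citet{Bickel83,Bickel84} reduces it to minimizing the risk at the origin of an estimator of a normal mean, subject to a bound on the maximum risk, and obtains the first-order asymptotics in dimension one. \citet{Johnstone94} gives higher-order terms for the closely related one-dimensional sparse mean problem, and \citet{AKS25} compute optimal adaptive rules for a scalar parameter. In higher dimensions the Stein effect permits some borrowing at no cost \citep{GS91}. There \citet{Berger82} studies a tractable substitute for the restricted risk problem, in which the bound is imposed on the unbiased risk estimate of \citet{Stein81}. The standard constructions of Bayes minimax estimators \citep{Straw71,FSW98} can be certified by the same device. \citet{CZY21} and \citet{CM26} obtain rates for combining biased and unbiased sources up to constant or logarithmic factors.

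In this work, we first solve Bickel's problem asymptotically in every dimension, with relative error tending to zero (Theorem \ref{th:frontier}). The result includes the case in which no inflation of the worst-case risk is allowed and the dimension grows. Secondly, we prove that the NPP with a suitable beta prior attains this frontier among all estimators, for every ratio of sample sizes (Theorem \ref{th:npp}). As far as we know, both results are new. The true risk is essential for them: a bound on the unbiased risk estimate forces a loss by a superpolynomial factor (Theorem \ref{th:others}). We also classify the efficient fixed beta priors, treat general designs and losses, and pass from the normal model to GLMs.

\section{Asymptotic Limits of Borrowing}

\subsection{Normal Model}\label{sec:normal}

Let the current and historical estimates be independent, with
\[
\hat\theta\sim\N_p(\theta,\Sigma/n),\qquad \hat\theta_0\sim\N_p(\theta_0,\Sigma/n_0),\qquad r=n_0/n,
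\]
where $\Sigma$ is known and $\theta,\theta_0\in\mathbb R^p$ are arbitrary. For an estimator $T$ of $\theta$, put $\MSE(T;\theta,\theta_0)=nE(T-\theta)'\Sigma^{-1}(T-\theta)$. The estimator $\hat\theta$ has MSE $p$. The pooled estimator $\hat\theta_P=(\hat\theta+r\hat\theta_0)/(1+r)$ has MSE $p/(1+r)$ when $\theta_0=\theta$. We define the \textbf{shortfall} $\eps(T)$ and the \textbf{worst-case index} $M(T)$ by
\begin{equation}\label{eq:indices}
\sup_\theta\MSE(T;\theta,\theta)=\frac{p+r\eps(T)}{1+r},\qquad
\sup_{\theta,\theta_0}\MSE(T;\theta,\theta_0)=\frac{p+rM(T)}{1+r}.
\end{equation}
Pooling has $(\eps,M)=(0,\infty)$, and ignoring the historical data has $(\eps,M)=(p,p)$. Since $\hat\theta$ is minimax, $M(T)\ge p$ always, with equality exactly when $T$ is never worse than $\hat\theta$. The \textbf{frontier} is
\[
\eps_p(M)=\inf\{\eps(T):M(T)\le M\},\qquad M\ge p,
\]
where the infimum is over all estimators.

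The standardized conflict $Z=\{nr/(1+r)\}^{1/2}\Sigma^{-1/2}(\hat\theta-\hat\theta_0)$ is $\N_p(\mu,I)$ and independent of $\hat\theta_P$, and $\mu=0$ if and only if $\theta_0=\theta$. For a rule $d(Z)$, let
\[
T_d=\hat\theta_P+\Big\{\frac r{n(1+r)}\Big\}^{1/2}\Sigma^{1/2}d(Z),\qquad R(\mu,d)=E_\mu|d(Z)-\mu|^2 .
\]
Then $T_d$ has MSE $\{p+rR(\mu,d)\}/(1+r)$. By Lemma \ref{lem:reduce}, nothing is lost by considering only such estimators, so
\begin{equation}\label{eq:bickel}
\eps_p(M)=\inf\Big\{R(0,d):\sup_\mu R(\mu,d)\le M\Big\}.
\end{equation}
This is Bickel's problem. It does not involve $r$ or $\Sigma$.

Let $f_0$ be the $\chi^2_p$ density, and let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail. Set
\[
\kappa=\frac M{M+p},\qquad \sigma^2=2p+4M,\qquad \gamma=\frac{2(1+2\kappa)}{3(1+\kappa)}.
\]
For large $M$, let $z_*>0$ solve $\kappa M\phi(z_*)=\sigma$, so that $z_*\sim\sqrt{\log M}$, and define
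\begin{equation}\label{eq:tau}
\tau_*=M+p+\sigma z_*+\kappa M\bar\Phi(z_*)+\gamma(z_*^2-1)+4-2\kappa+\frac2\kappa .
\end{equation}

\begin{thm}\label{th:frontier}
As $M\to\infty$, uniformly over $1\le p\le M$,
\[
\eps_p(M)=\{1+o(1)\}\,2Mf_0(\tau_*).
\]
In particular,
\begin{equation}\label{eq:log}
\log\eps_p(M)=-\frac12\Big\{M-p\log\Big(1+\frac Mp\Big)\Big\}-\Big\{\frac12+o(1)\Big\}\kappa\sigma\sqrt{\log M}.
\end{equation}
\end{thm}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

The number $\tau_*$ is the value of the conflict statistic $V=|Z|^2$ near which an optimal method stops pooling. For $p=1$, \eqref{eq:log} recovers Bickel's relation $M\sim2\log(1/\eps)$. The opposite extreme $M=p$ describes how much can be borrowed with no increase in worst-case risk.

\begin{cor}\label{cor:safe}
As $p\to\infty$,
\[
\log\eps_p(p)=-\frac p2\log\frac e2-\{1+o(1)\}\sqrt{\tfrac38\,p\log p}.
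\]
Let $c_*=2/\log(e/2)=6.517\ldots$, and let $r\to\infty$ with $p=p(r)$. Consider estimators that are never worse than $\hat\theta$, and the ratio of $\sup_\theta\MSE(T;\theta,\theta)$ to the pooled value $p/(1+r)$. If $\liminf p/\log r>c_*$, the ratio can be made to tend to one. If $\limsup p/\log r<c_*$, it tends to infinity for all such estimators.
\end{cor}
\begin{proof}
Put $M=p$ in \eqref{eq:log}. The infimum of the ratio is $1+r\eps_p(p)/p$. Along sequences with $p$ bounded, use $\eps_p(p)\ge\eps_p(M)>0$ for a large fixed $M$.
\end{proof}

Corollary \ref{cor:safe} can be read in terms of effective sample size. As $n_0\to\infty$, the best estimator that is never worse than $\hat\theta$ has, under agreement, the accuracy of $np/\eps_p(p)=n(e/2)^{p/2+o(p)}$ current observations. No amount of historical data can give more.

\subsection{General Designs and Losses}\label{sec:general}

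Now let $\hat\theta\sim\N_p(\theta,\Sigma_1)$ and $\hat\theta_0\sim\N_p(\theta_0,\Sigma_0)$ be independent, with arbitrary known positive definite covariances. Let the loss be $(T-\theta)'W(T-\theta)$, with $W\ne0$ positive semidefinite. Put
\[
\Omega=\Sigma_1+\Sigma_0,\quad Z=\Omega^{-1/2}(\hat\theta-\hat\theta_0),\quad L=\Sigma_1\Omega^{-1/2},\quad Q=L'WL .
\]
The pooled estimator $\hat\theta_P=\hat\theta-LZ$ is independent of $Z\sim\N_p(\mu,I)$ and has covariance $\Sigma_P=\Sigma_1-LL'$. The estimator $\hat\theta_P+Ld(Z)$ has risk $\tr(W\Sigma_P)+R_Q(\mu,d)$, where $R_Q(\mu,d)=E_\mu(d-\mu)'Q(d-\mu)$. By Lemma \ref{lem:reduce}, the frontier for the excess of the risk over $\tr(W\Sigma_P)$ is given by \eqref{eq:bickel} with $R_Q$ in place of $R$. We call it $\eps_Q(M)$. We scale $W$ so that the eigenvalues of $Q$ satisfy $1=q_1\ge\dots\ge q_p\ge0$. Ignoring the historical data then corresponds to $M=\tr Q$.

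\begin{thm}\label{th:general}
Let
\[
I_Q(y)=\frac12\sup_{0\le\eta<1}\Big\{\eta(y+\tr Q)+\sum_i\log(1-\eta q_i)\Big\}.
\]
For $M\ge\tr Q$ we have $M/8\le I_Q(M)\le M/2$. As $M\to\infty$, uniformly over all $p$ and $Q$ with $\tr Q\le M$,
\[
\log\eps_Q(M)=-I_Q(M)+o(M).
\]
The rule $d(Z)=\{1-(M+\tr Q-4)/Z'QZ\}_+Z$ has maximum risk at most $M$ and attains this exponent.
\end{thm}
\begin{proof}
See Appendix \ref{app:general}.
\end{proof}

The rule is a positive-part version of the estimator of \citet{Bock75}. Theorem \ref{th:general} shows that its exponent cannot be improved, whatever the two designs are.

If $Q$ is a projection of rank $k$, the other coordinates of $Z$ can be averaged out and $\eps_Q=\eps_k$. The sharper Theorem \ref{th:frontier} then applies. This covers a single treatment contrast $c'\theta$ under any pair of designs, with $k=1$. Indeed, let $v_1=c'\Sigma_1c$ and $v_P=c'\Sigma_Pc$. The statistics $c'\hat\theta$ and $(v_1c'\hat\theta_P-v_Pc'\hat\theta)/(v_1-v_P)$ are independent and form an instance of Section \ref{sec:normal} with $p=1$ and $r=v_1/v_P-1$. The optimal NPP of the next section can be applied to this pair.

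\section{Beta Priors That Attain the Frontier}

\subsection{The Optimal Shape Parameters}

We return to the model of Section \ref{sec:normal} and take a flat initial prior, so that $\theta|a_0,D_0\sim\N_p(\hat\theta_0,\Sigma/(a_0n_0))$. Put $K=(1-a_0)/(1+ra_0)$. Given $a_0$, the posterior mean of $\theta$ is $\hat\theta_P+K(\hat\theta-\hat\theta_P)$, and the prior predictive law of $Z$ is $\N_p(0,I/(1-K))$. Hence the NPP posterior mean, denoted by $T_{\alpha_0,\beta_0}$, is $T_d$ with
\begin{equation}\label{eq:psi}
d(Z)=\psi(V)Z,\qquad \psi(v)=\frac{E\{K(1-K)^{p/2}e^{Kv/2}\}}{E\{(1-K)^{p/2}e^{Kv/2}\}},
\end{equation}
where the expectations are over $a_0\sim\operatorname{beta}(\alpha_0,\beta_0)$. We choose $\beta_0$ from a threshold $\tau$ through the equation
\begin{equation}\label{eq:beta}
\frac1{\mathrm B(\alpha_0,\beta_0)}=\kappa(1+r\kappa)^{\alpha_0}\,\frac{(\tau/2)^{p/2+\alpha_0}e^{-\tau/2}}{\Gamma(p/2+\alpha_0)} .
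\end{equation}
The left side increases continuously from $0$ to $\infty$ with $\beta_0$, so the solution is unique.

\begin{thm}\label{th:npp}
Fix $0<\alpha_0<2$. There are constants $M_0$ and $C$, depending only on $\alpha_0$, with the following property. For all $M\ge M_0$, $1\le p\le M$ and $r>0$, there is a $\beta_0$ such that
\[
M(T_{\alpha_0,\beta_0})=M,\qquad
\eps(T_{\alpha_0,\beta_0})\le\bigg(1+C\sqrt{\frac{\log M}M}\bigg)\eps_p(M).
\]
It solves \eqref{eq:beta} with $\tau=\tau_*+o(1)$, uniformly in $p$ and $r$. For $\alpha_0=1$,
\[
\beta_0=\{1+o(1)\}\,\frac{p+(1+r)M}{2p}\,\eps_p(M).
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Theorem \ref{th:npp} compares the NPP with every estimator. In this regime no mixture prior, commensurate prior or empirical Bayes rule can reduce the shortfall by a fixed percentage without raising the worst-case risk. Taking $M=p$ and $r$ fixed gives a $\operatorname{beta}(1,\beta_0)$ prior with $\beta_0=(2/e)^{p/2+o(p)}$. Although this prior is almost a point mass at $a_0=1$, its posterior mean is never worse than $\hat\theta$, however large the conflict.

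\subsection{Fixed Priors and Other Borrowing Rules}

We define the \textbf{efficiency} of an estimator as $\eff(T)=\eps_p\{M(T)\}/\eps(T)\le1$. We first consider a beta prior that is held fixed while the historical study grows relative to the current one.

\begin{thm}\label{th:fixed}
Fix $p$, $\alpha_0>0$ and $\beta_0>0$, and let $r\to\infty$. Then $M(T_{\alpha_0,\beta_0})\sim2\alpha_0\log r$. If $\alpha_0<2$, then $\eps(T_{\alpha_0,\beta_0})\asymp(r\log r)^{-\alpha_0}$ and $\eff(T_{\alpha_0,\beta_0})\to1$. If $\alpha_0\ge2$, then $\eps(T_{\alpha_0,\beta_0})\ge cr^{-2}$ for some $c>0$, and $\eff(T_{\alpha_0,\beta_0})\to0$.
\end{thm}
\begin{proof}
See Appendix \ref{app:fixed}.
\end{proof}

The uniform and $\operatorname{beta}(0.5,0.5)$ priors are therefore efficient, and $\operatorname{beta}(2,2)$ is not. When $\alpha_0>2$, the same shortfall could be had with an index of at most about $4\log r$ instead of $2\alpha_0\log r$. The uniform prior has $r\eps\to0$, so it matches pooling under agreement even though its posterior for $a_0$ does not concentrate at one.

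Next we consider test-then-pool \citep{Viele14}, and rules whose risk bound is certified by Stein's unbiased estimate.

\begin{thm}\label{th:others}
(a) Fix $p$, and let $T$ equal $\hat\theta_P$ if $V\le t$ and $\hat\theta$ otherwise. Then $\eff(T)\to1/e$ as $t\to\infty$.

(b) Suppose $d$ is weakly differentiable and $p+|d(z)-z|^2+2\dv\{d(z)-z\}\le M$ almost everywhere. Then, as $M\to\infty$, uniformly over $p\le M$ and over such $d$,
\[
\eps(T_d)\ge\eps_p(M)\exp\big[\{\tfrac12-o(1)\}\kappa\sigma\sqrt{\log M}\big].
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:others}.
\end{proof}

Part (b) shows that the substitute problem of \citet{Berger82} has a very different value from \eqref{eq:bickel}. It also shows that the minimaxity of the optimal NPP at $M=p$ cannot be proved by bounding its unbiased risk estimate pointwise.

\subsection{Generalized Linear Models}

Suppose each study consists of i.i.d.\ pairs $(x,y)$, and the density of $y$ given $x$ is $\exp\{yx'\theta-b(x'\theta)\}$ with respect to a fixed measure. The historical study has coefficient $\theta_0$. We assume that $b$ is finite on $\mathbb R$ with $\ddot b>0$, as in logistic and Poisson regression. The covariates are bounded, have the same law in both studies, and have $E(xx')$ positive definite. Let $\mathcal I(\theta)=E\{\ddot b(x'\theta)xx'\}$.

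Let $\pi_0$ be positive and continuous on a closed ball $\Theta$ and zero elsewhere, and let $\Theta_1$ be a smaller concentric closed ball. Define $\eps_n(T)$ and $M_n(T)$ by \eqref{eq:indices}, with $\mathcal I(\theta)$ in place of $\Sigma^{-1}$ and with suprema over $\Theta_1$. Thus $M_n$ accounts for conflicts of every size in $\Theta_1$, local or not.

\begin{thm}\label{th:glm}
Let $n\to\infty$ with $p$ fixed and $n_0/n\to r\in(0,\infty)$.

(a) Let $T_n$ be the NPP posterior mean under a fixed $\operatorname{beta}(\alpha_0,\beta_0)$ prior. Then $\eps_n(T_n)\to\eps(T_{\alpha_0,\beta_0})$ and $M_n(T_n)\to M(T_{\alpha_0,\beta_0})$.

(b) Any sequence of estimators with $\limsup M_n(T_n)\le M$ has $\liminf\eps_n(T_n)\ge\eps_p(M)$.
\end{thm}
\begin{proof}
See Appendix \ref{app:glm}.
\end{proof}

The beta prior of Theorem \ref{th:npp} is therefore optimal among all estimators in these GLMs as well, up to the same factor $1+C\sqrt{\log M/M}$.

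\section{Discussion}

We have found the asymptotic frontier between accuracy under agreement and worst-case accuracy under conflict, and shown that the NPP attains it. The reason is that the NPP has the right shape in two places. Near $V=\tau_*$, its weight $\psi$ follows the same logistic curve as the Bayes rule for a point mass at zero mixed with a uniform distribution on a sphere. Beyond that point it is essentially the James--Stein weight. The results suggest a simple elicitation: take $\alpha_0=1$, state the largest acceptable worst-case MSE, and adjust $\beta_0$ until this value is reached. The calculation involves only the radial rule \eqref{eq:psi}.

Our results have three limitations. First, they are asymptotic in $M$, so they apply when the dimension or the tolerated inflation is large. We do not claim that the NPP is efficient for a scalar parameter with a small tolerated inflation, and \eqref{eq:tau} is not intended as a numerical approximation there. Inequality \eqref{eq:cert} gives a computable lower bound on the frontier for any finite $M$. Second, for a general $Q$ we have found only the exponent, and the rule attaining it is not an NPP. Third, the results concern estimation. They do not remove the obstacles to gaining power under strict type I error control \citep{KCW20}.

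Natural next steps are the exact frontier for general $Q$, which may call for a matrix of discounting parameters, and GLMs whose dimension grows with $n$.

\appendix

\section{Preliminary Results}

\subsection{Reduction to the Conflict Statistic}

The following reduction goes back to \citet{Bickel84}. We use the notation of Section \ref{sec:general} and write $\nu=E\hat\theta_P$, so that $\theta=\nu+L\mu$.

\begin{lem}\label{lem:reduce}
For every estimator $T$ with bounded risk there is a rule $d$ such that, for all $\mu$, $\tr(W\Sigma_P)+R_Q(\mu,d)$ is at most the supremum over $\nu$ of the risk of $T$ at $(\nu,\mu)$.
\end{lem}
\begin{proof}
Give $\nu$ the prior $\N_p(0,jI)$, and let $\nu_j=E(\nu|\hat\theta_P)$. Then $\nu-\nu_j$ is centred and independent of the data, and its covariance tends to $\Sigma_P$ as $j\to\infty$. The averaged risk is therefore
\[
\tr(W\Sigma_P)-o(1)+E|W^{1/2}(T-\nu_j-L\mu)|^2 .
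\]
We may project $T-\nu_j$ on the range of $W$. By Jensen's inequality, the last term is at least $R_Q(\mu,d_j)$ for $d_j=L^{-1}E(T-\nu_j|Z)$, which does not depend on $\mu$. The functions $Q^{1/2}d_j$ are bounded in $L^2(\N_p(0,I))$. By Mazur's lemma, a sequence of convex combinations of their tails converges almost everywhere. Convexity and Fatou's lemma show that the limit has the required property.
\end{proof}

\subsection{The Noncentral Chi-Squared Distribution}

Let $P_s$, $E_s$ and $f_s$ refer to the law of $V=|Z|^2$ when $|\mu|^2=s$, and put $\kappa_s=2\{\log(f_s/f_0)\}'$. If $\mu$ is uniform on the sphere $|\mu|^2=s$, its posterior mean is $\kappa_s(V)Z$. In particular $v\kappa_s(v)^2\le s$. Part (a) below is a form of standard bounds on ratios of Bessel functions \citep{Amos74}.

\begin{lem}\label{lem:chi}
(a) The function $\kappa_s$ is nonnegative and nonincreasing, and
\[
\Big|\kappa_s(v)-1+\frac pv\Big|\le\frac{|v-p-s|+2}v,\qquad
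|(\log f_s)'(v)|\le\frac{|v-p-s|+4}{2v}.
\]
(b) For an absolute $c>0$, $P_s(|V-p-s|>y)\le2\exp[-c\min\{y^2/(p+s),y\}]$.

\noindent(c) Let $\sigma_s^2=2p+4s$ and $\gamma_s=(8p+24s)/(6\sigma_s^2)$. Uniformly over $p\le M$, $M/2\le s\le2M$ and $z$,
\[
P_s(V>p+s+\sigma_sz)=\bar\Phi(z)+\frac{\gamma_s}{\sigma_s}(z^2-1)\phi(z)+O\Big\{\frac{(1+|z|^5)\phi(z)}M+M^{-3/2}\Big\}.
\]
\end{lem}
\begin{proof}
(a) We have $f_s/f_0=e^{-s/2}\sum_j(sv/4)^j/\{j!\,(p/2)_j\}$. Let $J$ have probabilities proportional to these terms. Then
\[
v\kappa_s=2EJ,\qquad \kappa_s'=2(\Var J-EJ)/v^2,\qquad E\{J(J+p/2-1)\}=sv/4 .
\]
For the decreasing function $g(j)=sv/(4j+2p)$ we have $EJ=Eg(J)$ and $E\{J(J-1)\}=E\{Jg(J)\}\le(EJ)^2$. Hence $0\le\Var J\le EJ$. This gives $\kappa_s'\le0$ and $s\le v\kappa_s^2+p\kappa_s\le s+2\kappa_s$. The first bound now follows from
\[
v\kappa_s^2+p\kappa_s-(v-p)=v(1+\kappa_s)(\kappa_s-1+p/v),
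\]
and the second from $(\log f_s)'=(\kappa_s-1+p/v)/2-1/v$.

(b) This is Bernstein's inequality for $V-p-s=2\mu'(Z-\mu)+(|Z-\mu|^2-p)$.

(c) The cumulants of $V$ are $2^{j-1}(j-1)!\,(p+js)=O(M)$, and its characteristic function has modulus at most $\exp\{-2st^2/(1+4t^2)\}$. Esseen's smoothing inequality therefore gives the Edgeworth expansion through the term of order $M^{-1}$, with uniform error $O(M^{-3/2})$ \citep[Section XVI.4]{Feller71}.
\end{proof}

\section{Proofs from Sections 2 and 3}

In Appendices \ref{app:shape}--\ref{app:main} we fix $\alpha_0>0$ and let $M\to\infty$. We take $\tau=\tau_*+\xi$ with $|\xi|\le1$, and let $\beta_0$ solve \eqref{eq:beta}. All bounds are uniform in $p\le M$, $r>0$ and $\xi$, and the positive constants $c,C$ depend only on $\alpha_0$. We have
\[
\tfrac12\le\kappa<1,\qquad \tau=M+p+\{1+o(1)\}\sigma z_*\ge2p,\qquad 1-p/\tau=\kappa+O(\sqrt{\log M/M}).
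\]
Put
\[
Y=\log^2M,\qquad \delta=M^{-1/2}\log^3M,\qquad \ell(y)=(1+e^{-\kappa y/2})^{-1}.
\]
We call a quantity \emph{negligible} if it is $O(M^{-j})$ for every $j$. The risk of a rule $\psi(V)Z$ depends on $\mu$ only through $s=|\mu|^2$, and we write it as $R(s)$.

\subsection{The Posterior Weight}\label{app:shape}

\begin{lem}\label{lem:shape}
The weight \eqref{eq:psi} is increasing and has the following properties.
\begin{enumerate}
\item[(i)] For $v\le\tau$, $\psi'(v)\le\psi(v)\le Ce^{-c(\tau-v)}$.
\item[(ii)] For $v\ge\tau$, $|\psi(v)-1+p/v|\le C/v+Ce^{-c(v-\tau)}$ and $\psi'(v)\le Cp/v^2+Ce^{-c(v-\tau)}$.
\item[(iii)] For $|y|\le Y$, $\psi(\tau+y)=\kappa\ell(y)\{1+O(\delta)\}$ and $\psi'(\tau+y)=\frac12\kappa^2\ell(y)\{1-\ell(y)\}+O(\delta)$.
\item[(iv)] If $\alpha_0<2$, then $f_0(\tau)^{-1}\int_{|v-\tau|>Y}v\psi^2f_0\,dv$ is negligible, and $R(0)=2Mf_0(\tau)\{1+O(\delta)\}$.
\end{enumerate}
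\end{lem}

\begin{proof}
\emph{The prior.} Put $m=p/2+\alpha_0$, $G(v)=\Gamma(m)e^{v/2}(v/2)^{-m}$ and $w=\{\mathrm B(\alpha_0,\beta_0)(1+r)^{\alpha_0}\}^{-1}$. By \eqref{eq:beta}, $wG(\tau)\asymp1$. Also
\begin{equation}\label{eq:Gf}
G(v)f_0(v)=\frac{\Gamma(m)}{2\Gamma(p/2)}(v/2)^{-1-\alpha_0},
\end{equation}
so $w/f_0(\tau)$ lies between two fixed powers of $M$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
\log f_0(M+p)=-\tfrac12\{M-p\log(1+M/p)\}+O(\log M).
\end{equation}
Since $p\log(1+M/p)\le M\log2$, we get $w\le e^{-cM}$. Moreover, $1/\mathrm B(\alpha_0,\beta_0)$ is of order $\beta_0$ for $\beta_0\le1$ and of order $\beta_0^{\alpha_0}$ for $\beta_0\ge1$. Therefore $\beta_0/(1+r)\le Cw^{1/\max(1,\alpha_0)}\le e^{-cM}$.

A change of variables shows that $K$ has prior density $w(1-k)^{\alpha_0-1}h(k)$, where
\[
h(k)=\frac1k\Big(\frac{1+r}{1+rk}\Big)^{\alpha_0}\Big\{1+\frac{1-k}{(1+r)k}\Big\}^{-\beta_0}\le k^{-1-\alpha_0}.
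\]
On any fixed interval $[k_0,1]$ with $k_0>0$, the function $h$ is uniformly Lipschitz and bounded away from $0$ and $\infty$. By \eqref{eq:beta}, $wG(\tau)h(\kappa)=1+O(e^{-cM})$. Further, $P(K>k)\le\min(1,Cwk^{-\alpha_0})$. Hence $EK=O(w^{\zeta_1})$ for each $\zeta_1<\min(1,1/\alpha_0)$.

\emph{Two components.} Let $\Lambda=(1-K)^{p/2}e^{Kv/2}$. For a constant $k_0\le1/8$ to be chosen, put
\[
g_0(v)=E(\Lambda;K\le k_0),\quad g_1(v)=E(\Lambda;K>k_0),\quad \rho=\frac{g_1}{g_0+g_1},\quad \psi_j=\frac{2g_j'}{g_j}.
\]
Each $\psi_j$ is a conditional posterior mean of $K$, and $2\psi_j'$ is the corresponding variance. Thus $\psi_0\le k_0\le\psi_1\le1$ and $0\le\psi_j'\le\psi_j$. Likewise $0\le\psi'\le\psi$. We also have
\begin{equation}\label{eq:mix}
\begin{gathered}
\psi=(1-\rho)\psi_0+\rho\psi_1,\qquad \{\log(g_1/g_0)\}'=(\psi_1-\psi_0)/2,\\
\psi'=(1-\rho)\psi_0'+\rho\psi_1'+\tfrac12\rho(1-\rho)(\psi_1-\psi_0)^2 .
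\end{gathered}
\end{equation}

Fix $0<\zeta<\zeta_1<\min(1,1/\alpha_0)$, with $\zeta>1/2$ if $\alpha_0<2$. For $v\le2\tau$ and $K\le k_0$ we have $\Lambda\le e^{k_0\tau}$ and $|\Lambda-1|\le2K\tau e^{k_0\tau}$. Since $w\le e^{-cM}$ and $\tau\le3M$, a sufficiently small $k_0$ gives
\begin{equation}\label{eq:g0}
|g_0(v)-1|+\psi_0(v)=O(w^\zeta),\qquad v\le2\tau .
\end{equation}

For the second component, $g_1(v)=wG(v)E\{h(1-\lambda);\lambda<1-k_0\}$, where $\lambda$ has the gamma distribution with shape $m$ and rate $v/2$. In particular $g_1\le CwG$. For $v\ge3\tau/4$, the mean of $\lambda$ is $(p+2\alpha_0)/v\le0.7$ and its variance is $O(p/v^2)$. The event $\lambda>7/8$ contributes $O(e^{-cv})$ to its first moments. Reweighting by a Lipschitz function that is bounded above and below changes the mean by $O(\Var\lambda)$ and multiplies the variance by a bounded factor. Hence, for $v\ge3\tau/4$,
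\begin{equation}\label{eq:g1}
g_1=wG\,\{h(1-p/v)+O(v^{-1/2})\},\quad \psi_1=1-p/v+O(1/v),\quad \psi_1'=O(p/v^2).
\end{equation}

\emph{Parts (i)--(iii).} By \eqref{eq:g0} and \eqref{eq:g1}, $g_1(\tau)/g_0(\tau)=1+O(\delta)$. The slope of $\log(g_1/g_0)$ is at least $k_0/4$ for $v\le\tau$ and at least $1/8$ for $v\ge\tau$. Thus $\rho\le Ce^{-c(\tau-v)}$ on the left of $\tau$, and $1-\rho\le Ce^{-c(v-\tau)}$ on the right. For $|v-\tau|\le Y$ the slope is $\kappa/2+O(\sqrt{\log M/M})$, so $\rho(\tau+y)=\ell(y)\{1+O(\delta)\}$. Substitution in \eqref{eq:mix} proves (i)--(iii).

\emph{Part (iv).} Because $\tau\ge2p$,
\begin{equation}\label{eq:f0tail}
f_0(v)\le f_0(\tau)e^{-(v-\tau)/4},\qquad v\ge\tau .
\end{equation}
This handles $v>\tau+Y$. For $v<\tau-Y$ we have $\psi^2\le2\psi_0^2+4\rho g_1$. The first term contributes $O(pw^{2\zeta})$, which is exponentially smaller than $f_0(\tau)$ because $2\zeta>1$. For the second term there are two ranges. On $[\tau/2,\tau-Y]$, we have $\rho\le Ce^{-cY}$, and \eqref{eq:Gf} gives $g_1f_0\le Cf_0(\tau)$. On $(0,\tau/2)$, we have $\rho\le e^{-cM}$ and $\int g_1f_0=P(K>k_0)\le Cw$. This proves the first claim.

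For $|y|\le Y$, $f_0(\tau+y)=f_0(\tau)e^{-\kappa y/2}\{1+O(\delta)\}$. Since $\ell^2e^{-\kappa y/2}=2\ell'/\kappa$, part (iii) gives
\[
R(0)=\int v\psi^2f_0\,dv=2\kappa\tau f_0(\tau)\{1+O(\delta)\}=2Mf_0(\tau)\{1+O(\delta)\}.\qedhere
\]
\end{proof}

\subsection{The Maximum Risk}

Put
\[
u=\tau+2/\kappa,\qquad A(v)=(v-p)^2/v,\qquad \mathcal S=\{s:|s-M|\le\sqrt M\log M\}.
\]

\begin{lem}\label{lem:window}
Suppose a continuous function $R$ satisfies, uniformly on $\mathcal S$,
\begin{equation}\label{eq:hyp}
s-R(s)=E_s\{A(V);V>u\}+O\{M^{3/4}f_s(u)+P_s(V>u)\}+o(1).
\end{equation}
Then $\max_{\mathcal S}R=M+\xi+o(1)$. Every maximizer $s$ satisfies
\begin{equation}\label{eq:maximizer}
|u-p-s|=O(\sqrt{M\log M}),\quad f_s(u)\asymp M^{-1},\quad P_s(V>u)=O\{(M\log M)^{-1/2}\}.
\end{equation}
\end{lem}

\begin{proof}
Let $z=(u-p-s)/\sigma$, so that $z=O(\log M)$ on $\mathcal S$. The standardized threshold is
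\begin{equation}\label{eq:zs}
\frac{u-p-s}{\sigma_s}=z-\frac{2z(s-M)}{\sigma^2}+O(M^{-1}\log^3M).
\end{equation}
Lemma \ref{lem:chi}(c) and the inequality $\phi(z)\le(1+|z|)\bar\Phi(z)$ give
\[
P_s(V>u)=\bar\Phi(z)\{1+O(\delta)\}+O(M^{-3/2}).
\]
By Lemma \ref{lem:chi}(a), $f_s$ varies by a factor $1+o(1)$ on $[u,u+1]$. Differencing the expansion in Lemma \ref{lem:chi}(c) then gives
\[
f_s(u)=\{1+o(1)\}\phi(z)/\sigma+O(M^{-3/2}).
\]
We have $A(M+p)=\kappa M$, and $0\le A'\le1$ on $[p,\infty)$. By Lemma \ref{lem:chi}(b), the event $|V-M-p|>2\sqrt M\log M$ makes a negligible contribution. Hence
\begin{equation}\label{eq:rough}
R(s)=u-p-\sigma z-\kappa M\bar\Phi(z)\{1+O(\delta)\}+o(1).
\end{equation}

\emph{Localization.} Let $F(z)=\sigma z+\kappa M\bar\Phi(z)$. Then $F'(z)=\sigma\{1-\phi(z)/\phi(z_*)\}$, $F''(z_*)=\sigma z_*$, and $u-p=M+F(z_*)+O(\log M)$. The function $F_\delta=F-C\delta\kappa M\bar\Phi$ has exactly two critical points, a local maximum and a local minimum, at $\mp\{z_*+O(\delta)\}$. Its minimum over the values of $z$ with $s\in\mathcal S$ and $|z-z_*|\ge M^{-1/8}$ is therefore attained at $z_*\pm M^{-1/8}$ or at the left endpoint of the range. At that endpoint $z<0$, so $F_\delta\ge cM$. At the other two points,
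\[
F_\delta\ge F(z_*)+cM^{1/4}-O(\log^3M).
\]
By \eqref{eq:rough}, $R(s)\le M-cM^{1/4}$ whenever $|z-z_*|\ge M^{-1/8}$.

\emph{Expansion near $z_*$.} Let $|z-z_*|\le M^{-1/8}$. Then \eqref{eq:maximizer} holds, so the error terms in \eqref{eq:hyp} are $o(1)$. Moreover,
\[
s-M=\kappa M\bar\Phi(z_*)+O(M^{3/8})\sim\sigma/z_* ,
\]
so \eqref{eq:zs} equals $z-\{2+o(1)\}/\sigma$. Also $\gamma_s=\gamma+O(M^{-1/2})$ and $\kappa M\phi(z)/\sigma=1+O(M^{-1/8}z_*)$. Lemma \ref{lem:chi}(c) gives
\[
\kappa MP_s(V>u)=\kappa M\bar\Phi(z)+2+\gamma(z_*^2-1)+o(1).
\]
Since $A'(M+p)=\kappa(2-\kappa)$, $P_s(V>u)\sim\sigma/(\kappa Mz_*)$ and $\sigma^2/M=2+2/\kappa$,
\[
\{A(u)-\kappa M\}P_s(V>u)=(2-\kappa)\sigma^2/M+o(1)=2-2\kappa+4/\kappa+o(1).
\]
Finally, Lemma \ref{lem:chi}(b,c) gives
\[
0\le E_s\{A(V)-A(u);V>u\}\le E_s(V-u)_+=O\{\sigma\phi(z_*)/z_*^2\}+o(1)=o(1).
\]
Adding these three displays and using \eqref{eq:tau}, we obtain
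\[
R(s)=M+\xi-\{F(z)-F(z_*)\}+o(1).
\]
On this range $F$ is minimized at $z_*$, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:max}
The risk of the NPP rule satisfies \eqref{eq:hyp}. For large $M$, it also satisfies $R(s)<M$ for all $s\notin\mathcal S$.
\end{lem}

\begin{proof}
Stein's identity gives $s-R(s)=E_sH(V)$, where
\[
H(v)=2(v-p)\psi-v\psi^2-4v\psi'=A(v)-v(\psi-1+p/v)^2-4v\psi' .
\]
By Lemma \ref{lem:shape}(i,ii),
\begin{equation}\label{eq:H}
|H(v)-A(v)\I(v>\tau)|\le CMe^{-c|v-\tau|}+C(p/v)\I(v>\tau).
\end{equation}
For $|y|\le Y$, Lemma \ref{lem:shape}(iii) gives $H(\tau+y)=\kappa M\ell(y)^2+O(\delta M)$. On the same range $A(\tau+y)=\kappa M+O(\delta M)$, and $f_s(\tau+y)=f_s(u)\{1+O(\delta)\}$ for $s\in\mathcal S$. Because $\ell^2=\ell-2\ell'/\kappa$,
\[
\int_{-\infty}^\infty\{\ell(y)^2-\I(y>2/\kappa)\}\,dy=0 .
\]
The range $|v-\tau|\le Y$ therefore contributes $O\{\delta YMf_s(u)\}$ to $E_s\{H(V)-A(V)\I(V>u)\}$. By \eqref{eq:H}, the remaining range contributes $O\{P_s(V>u)\}+o(1)$. This proves \eqref{eq:hyp}.

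If $s<M-\sqrt M\log M$, then $E_se^{-c|V-\tau|}$ is negligible by Lemma \ref{lem:chi}(b). Hence \eqref{eq:H} gives $R(s)\le s+C<M$.

Suppose $s>M+\sqrt M\log M$. Write $R(s)=E_s\{V-p-H(V)\}$. The integrand is at most $CM$ everywhere. Put $v_1=M+p+(s-M)/2$, so that $v_1-\tau\ge(s-M)/4$. For $v>v_1$, \eqref{eq:H} gives
\begin{align*}
v-p-H(v)-M&\le-(M-p)-\frac{p^2-Cp}v+CMe^{-c(s-M)}\\
&\le-\frac{M^2}{2v}+CMe^{-c(s-M)},
\end{align*}
where we used $v\ge M$ and $M(M-p)+p^2\ge3M^2/4$. By Lemma \ref{lem:chi}(b), we have $P_s(V\le v_1)\le2e^{-c(s-M)^2/s}$ and $P_s(v_1<V\le4s)\ge1/2$. Consequently
\[
R(s)-M\le-cM^2/s+CMe^{-c(s-M)^2/s}.
\]
This is negative for large $M$, because $(s-M)^2/s\ge c\log^2s$ on this range.
\end{proof}

\subsection{Comparison with an Arbitrary Estimator}

We compare the NPP with the Bayes rule for a point mass at zero mixed with a uniform distribution on a sphere. In one dimension, priors of this kind are used by \citet{Bickel83} and \citet{Johnstone94}.

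\begin{lem}\label{lem:regret}
Let $\alpha_0<2$, let $R$ be the risk of the NPP rule, and let $s$ maximize $R$ over $\mathcal S$. Then
\[
\eps_p\{R(s)\}\ge R(0)\{1-C\sqrt{\log M/M}\},
\]
where $\eps_p$ is understood as the infimum in \eqref{eq:bickel}.
\end{lem}

\begin{proof}
For $\omega>0$, consider the measure with unit mass at $\mu=0$ and mass $\omega$ spread uniformly on $|\mu|^2=s$. Its Bayes rule is $\psi_*(V)Z$, where $\psi_*=\rho_*\kappa_s$ and $\rho_*=\omega f_s/(f_0+\omega f_s)$. The integrated risk of the NPP rule exceeds the minimum by
\[
\Delta=\int v(\psi-\psi_*)^2(f_0+\omega f_s)\,dv .
\]
Any rule $d$ with maximum risk at most $M'$ therefore has $R(0,d)+\omega M'\ge R(0)+\omega R(s)-\Delta$. That is,
\begin{equation}\label{eq:cert}
\eps_p(M')\ge R(0)-\Delta-\omega\{M'-R(s)\}.
\end{equation}
This inequality is exact and holds for all $s$, $\omega$ and $M'$.

Take $M'=R(s)$ and $\omega=f_0(\tau)/f_s(\tau)$. By \eqref{eq:maximizer} and Lemma \ref{lem:shape}(iv), $\omega\asymp Mf_0(\tau)\asymp R(0)$. It remains to show that $\Delta/\omega=O(\sqrt{\log M/M})$. We split the integral into three ranges.

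\emph{The range $v=\tau+y$ with $|y|\le Y$.} Lemma \ref{lem:chi}(a) and \eqref{eq:maximizer} give $\kappa_s=\kappa+O(\sqrt{\log M/M})$. Hence $\rho_*=\ell\{1+O(\delta)\}$ and $\psi-\psi_*=O(\delta\ell)$. Since $f_0+\omega f_s=\omega f_s/\rho_*\le C\omega/(M\ell)$, this range contributes $O(\delta^2Y)=O(M^{-1}\log^8M)$ to $\Delta/\omega$.

\emph{The range $v<\tau-Y$.} Here $\kappa_s(v)\ge\kappa_s(\tau)\ge1/3$, so $\omega f_s/f_0\le e^{-Y/6}$. The integrand is at most
\[
4v\psi^2f_0+2v\kappa_s^2\rho_*\omega f_s\le4v\psi^2f_0+2se^{-Y/6}\omega f_s .
\]
By Lemma \ref{lem:shape}(iv), the contribution to $\Delta/\omega$ is negligible.

\emph{The range $v>\tau+Y$.} Here $f_0\le\omega f_s$, and $v(\kappa_s-\psi_*)^2(f_0+\omega f_s)\le sf_0$. The integrand is thus at most $2sf_0+4\omega v(\psi-\kappa_s)^2f_s$. The first term makes a negligible contribution to $\Delta/\omega$ by \eqref{eq:f0tail}. By Lemmas \ref{lem:chi}(a) and \ref{lem:shape}(ii),
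\[
v(\psi-\kappa_s)^2\le C\{(v-p-s)^2+1\}/M+Cve^{-c(v-\tau)}.
\]
The last term is negligible on this range. Truncating at $|v-p-s|=C\sqrt{M\log M}$ by Lemma \ref{lem:chi}(b), we find that the contribution to $\Delta/\omega$ is at most
\[
C(\log M)P_s(V>u)+O(M^{-1})=O(\sqrt{\log M/M}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{th:frontier} and \ref{th:npp}}\label{app:main}

\begin{proof}
Fix $\alpha_0<2$. By Lemmas \ref{lem:window} and \ref{lem:max}, $\max_{\mathcal S}R=M+\xi+o(1)$ uniformly in $|\xi|\le1$. This maximum is continuous in $\xi$ by dominated convergence. Hence it equals $M$ for some $\xi=o(1)$. For this $\xi$, Lemma \ref{lem:max} gives $M(T_{\alpha_0,\beta_0})=M$, and Lemma \ref{lem:regret} gives
\[
R(0)\{1-C\sqrt{\log M/M}\}\le\eps_p(M)\le R(0)=\eps(T_{\alpha_0,\beta_0}).
\]
By Lemma \ref{lem:shape}(iv), $R(0)\sim2Mf_0(\tau)\sim2Mf_0(\tau_*)$. This proves the first assertions of both theorems.

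Between $M+p$ and $\tau_*$, the derivative of $\log f_0$ is $-\kappa/2+o(1)$. Together with \eqref{eq:stirling}, this gives \eqref{eq:log}. For $\alpha_0=1$, equation \eqref{eq:beta} reads $\beta_0=\kappa(1+r\kappa)\tau^2f_0(\tau)/p$. Since $\tau\sim M+p$, the stated formula for $\beta_0$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}\label{app:general}

\begin{proof}
For $y>0$, the maximizing $\eta=\eta(y)$ is determined by $\sum_iq_is_i=y$, where $s_i=\eta q_i/(1-\eta q_i)$. It follows that
\[
I_Q(y)=\tfrac12\sum_i\{s_i-\log(1+s_i)\},\qquad \sum_is_i=\eta(y+\tr Q),\qquad I_Q'(y)=\eta/2 .
\]
Also $y\le\eta\tr Q/(1-\eta)$, so $y/(y+\tr Q)\le\eta<1$. Integrating from $I_Q(0)=0$ gives $M/8\le I_Q(M)\le M/2$.

\emph{Upper bound.} Put $S=Z'QZ$ and $a=M+\tr Q-4$. The unbiased risk estimate of the stated rule equals $S-\tr Q\le M$ on $S<a$. On $S>a$ it is at most
\[
\tr Q+(a/S)(a-2\tr Q+4)\le M,
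\]
because $Z'Q^2Z\le S$. At $\mu=0$, Chernoff's bound gives $P(S>y+\tr Q)\le e^{-I_Q(y)}$. Hence, for $M\ge8$,
\[
R_Q(0,d)\le E_0(S-a)_+\le\int_{M-4}^\infty e^{-I_Q(y)}\,dy\le Ce^{-I_Q(M)}.
\]

\emph{Lower bound.} We use a change of measure in the spirit of \citet{BL96}. Rotate so that $Q$ is diagonal. Fix $0<\chi<1$, and take the $s_i$ that correspond to $y=(1+\chi)M$. Then $\sum s_i\le3M$. Choose $t$ so large that $\frac32\log(1+t)/t\le\chi$. Let the $\mu_i$ be independent, with $\mu_i\sim\N(0,s_i)$ if $s_i\le t$, and $\mu_i=\sqrt{s_i}$ otherwise. Then $\mu'Q\mu$ has mean $(1+\chi)M$ and variance $O(M)$.

Let $\mathrm{LR}$ be the likelihood ratio of the marginal law of $Z$ to $\N_p(0,I)$. Under the marginal law, a Gaussian coordinate contributes mean $\{s_i-\log(1+s_i)\}/2$ and variance $s_i^2/2$ to $\log\mathrm{LR}$. A fixed coordinate contributes mean $s_i/2$ and variance $s_i$. Thus $\log\mathrm{LR}$ has variance $O(M)$ and mean at most $I_Q(y)+\chi M\le I_Q(M)+\frac32\chi M$. By Chebyshev's inequality, the event
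\[
\mathcal E=\{\mu'Q\mu\ge(1+\chi/2)M,\ \ \log\mathrm{LR}\le I_Q(M)+2\chi M\}
\]
has probability tending to one, uniformly in $Q$. If $d$ has maximum risk at most $M$, Minkowski's inequality gives
\[
\{E(d'Qd;\mathcal E)\}^{1/2}\ge\{(1+\chi/2)MP(\mathcal E)\}^{1/2}-M^{1/2}\ge1
\]
for large $M$. On the other hand, $E(d'Qd;\mathcal E)\le e^{I_Q(M)+2\chi M}R_Q(0,d)$. Letting $\chi\to0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:fixed}}\label{app:fixed}

\begin{proof}
Regard the right side of \eqref{eq:beta}, with $\tau=\tau_*+1$, as a function of $M$. It is continuous and tends to zero as $M\to\infty$. For each fixed large $M$, it tends to infinity with $r$. Hence \eqref{eq:beta} has a solution $M=M_r\to\infty$. This solution satisfies $\tau^{p/2+\alpha_0}e^{-\tau/2}\asymp r^{-\alpha_0}$, so
\[
M\sim2\alpha_0\log r,\qquad Mf_0(\tau)\asymp(r\log r)^{-\alpha_0}.
\]
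Lemmas \ref{lem:window} and \ref{lem:max} hold for every $\alpha_0$ and give $M(T_{\alpha_0,\beta_0})=\max_{\mathcal S}R=M+1+o(1)$. For $\alpha_0<2$, the remaining claims follow from Lemmas \ref{lem:shape}(iv) and \ref{lem:regret}.

Let $\alpha_0\ge2$. On the event $1/3\le a_0\le2/3$ we have $K\ge1/\{3(1+r)\}$ and $1-K\ge1/3$. Therefore $\psi(0)\ge E\{K(1-K)^{p/2}\}\ge c/r$. Since $\psi$ is increasing, $\eps(T_{\alpha_0,\beta_0})\ge p\psi(0)^2\ge cr^{-2}$. By Theorem \ref{th:frontier},
\[
\eps_p\{M(T_{\alpha_0,\beta_0})\}\le\eps_p(M)\asymp(r\log r)^{-\alpha_0}=o(r^{-2}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:others}}\label{app:others}

\begin{proof}
(a) The rule is $d(Z)=Z\I(V>t)$. Stein's identity, applied to smooth approximations of the indicator, gives
\[
s-R(s)=E_s(V-2p;V>t)-4tf_s(t).
\]
Fix $0<|\xi|\le1$, and choose $M=M_\xi$ so that $u=\tau_*+\xi+2/\kappa$ equals $t+4$. Since $A(v)=v-2p+p^2/v$, Lemma \ref{lem:chi}(a) shows that \eqref{eq:hyp} holds. For $s\notin\mathcal S$ we have $R(s)\le p+sP_s(V\le t)<M$ by Lemma \ref{lem:chi}(b). Lemma \ref{lem:window} now shows that, for large $t$, $M(T)\le M_\xi$ if $\xi<0$ and $M(T)>M_\xi$ if $\xi>0$.

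Since $\kappa\to1$, we have $t=\tau_*+\xi-2+o(1)$. Hence
\[
\eps(T)=E_0(V;V>t)\sim2tf_0(t)\sim e^{1-\xi/2}\eps_p(M_\xi).
\]
Use the monotonicity of $\eps_p$ and let $\xi\to0$ from both sides.

(b) We may assume $R(0,d)<\infty$. The hypothesis says that
\[
V-p-M+|d|^2+2(\dv d-Z'd)\le0 .
\]
Multiply by the tent function $g(V)=(1-|V-M-p-1|)_+$ and take expectations at $\mu=0$. Integration by parts gives $E_0\{g(V)(\dv d-Z'd)\}=-2E_0\{g'(V)Z'd\}$. By the Cauchy--Schwarz inequality,
\[
cf_0(M+p)\le E_0\{g(V)(V-p-M)\}\le4E_0\{g'(V)Z'd\}\le C\{Mf_0(M+p)R(0,d)\}^{1/2}.
\]
Thus $R(0,d)\ge cf_0(M+p)/M$. The claim follows by comparing \eqref{eq:stirling} with \eqref{eq:log}.
\end{proof}

\subsection{Proof of Theorem \ref{th:glm}}\label{app:glm}

\begin{proof}
(a) Here constants may depend on the model, the prior and $r$. Let $\hat\theta$ and $\hat\theta_0$ be the maximum likelihood estimators, and let $\Theta_2$ be a concentric ball strictly between $\Theta_1$ and $\Theta$. Consider the event that both estimators lie in $\Theta_2$ and that both negative log-likelihood Hessians lie between $cnI$ and $CnI$ throughout $\Theta$. The covariates are bounded and the scores have exponential moments, so this event has probability $1-O(e^{-cn})$, uniformly over $\Theta_1^2$. Its complement contributes $o(1)$ to the MSE, and we work on the event from now on. There, strong concavity shows that $\sqrt n(\hat\theta-\theta)$ has bounded fourth moments.

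Parametrize $\vartheta\in\Theta$ by $t=\sqrt n(\vartheta-\hat\theta)$, and put $t_0=\sqrt n(\hat\theta_0-\hat\theta)$. Let $\mathcal L(t)$ and $\mathcal L_0(t)$ be the amounts by which the two log-likelihoods fall below their maxima. Then
\[
\mathcal L\asymp|t|^2,\qquad \mathcal L_0\asymp|t-t_0|^2,\qquad |\nabla\mathcal L_0|\le C|t-t_0| .
\]
The posterior density of $t$ is proportional to $\pi_0(\vartheta)e^{-\mathcal L(t)}g_n\{\mathcal L_0(t)\}$, where
\[
g_n(y)=\int_0^1e^{-ay}w_n(a)\pi(a)\,da,\qquad \frac1{w_n(a)}=\int e^{-a\mathcal L_0(t)}\pi_0(\vartheta)\,dt .
\]
The domain of $t$ is a ball of radius of order $\sqrt n$, and it contains a ball of the same order around $t_0$. Hence $w_n(a)\asymp a^{p/2}+n^{-p/2}$, uniformly in $a\in[0,1]$. For $j=0,1$ and $y\ge0$ it follows that
\[
|g_n^{(j)}(y)|\asymp(1+y)^{-\alpha_0-j}\{(1+y)^{-p/2}+n^{-p/2}\}.
\]
Therefore
\begin{equation}\label{eq:lip}
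\big|\nabla_t\log g_n\{\mathcal L_0(t)\}\big|\le C/(1+|t-t_0|).
\end{equation}
In particular, the posterior density of $t$ is at most $C\exp(-c|t|^2+C|t|)$. So $\sqrt n|T_n-\hat\theta|\le C$, and the losses are uniformly integrable.

Take any sequence $(\theta_n,\theta_{0n})$ in $\Theta_1^2$. Pass to a subsequence along which $\theta_n\to\theta$ and $\sqrt n(\theta_{0n}-\theta_n)$ either converges or diverges in norm.

If it diverges, then $|t_0|\to\infty$ in probability. By \eqref{eq:lip}, the historical factor is asymptotically constant on compact sets. The posterior of $t$ then tends to $\N_p(0,\mathcal I(\theta)^{-1})$, so $\sqrt n(T_n-\hat\theta)\to0$ in probability and the MSE tends to $p$.

If it converges, then $t_0$ is tight. Uniformly on compact sets and in probability,
\[
\mathcal L(t)=\tfrac12t'\mathcal I(\theta)t+o(1),\qquad \mathcal L_0(t)=\tfrac r2(t-t_0)'\mathcal I(\theta)(t-t_0)+o(1).
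\]
Also $w_n(a)$ converges boundedly to a constant multiple of $a^{p/2}$. By dominated convergence, the posterior mean of $t$ differs by $o_P(1)$ from the posterior mean in the normal model. By asymptotic normality of $(\hat\theta,\hat\theta_0)$ and uniform integrability, the MSE tends to $\{p+rR(\mu,d)\}/(1+r)$. Here $d$ is the rule \eqref{eq:psi} and $\mu$ is the limiting standardized conflict.

Every $\mu$ arises from some sequence, and $M(T_{\alpha_0,\beta_0})\ge p$. This proves both limits.

(b) Fix $\theta$ in the interior of $\Theta_1$, and pass to a subsequence along which $\eps_n(T_n)$ tends to its lower limit. The two-sample model is locally asymptotically normal at $(\theta,\theta)$. Its limit experiment is the model of Section \ref{sec:normal} with $\Sigma=\mathcal I(\theta)^{-1}$ and sample size ratio $r$.

The bound on $M_n$ makes $\sqrt n(T_n-\theta)$ tight. By Prohorov's theorem and Le Cam's third lemma, it converges in law under every local parameter along a further subsequence. By the asymptotic representation theorem \citep[Theorems 9.3 and 9.4]{vdV98}, the limit laws are those of a randomized estimator in the limit experiment. The portmanteau lemma shows that this estimator has worst-case index at most $M$ and shortfall at most $\liminf\eps_n(T_n)$. Averaging over the randomization does not increase its risk, so the claim follows from the definition of $\eps_p(M)$.
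\end{proof}

\begin{thebibliography}{99}

\bibitem[Amos(1974)]{Amos74} Amos, D. E. (1974). Computation of modified Bessel functions and their ratios. \emph{Mathematics of Computation} 28, 239--251.

\bibitem[Armstrong et al.(2025)]{AKS25} Armstrong, T. B., Kline, P., and Sun, L. (2025). Adapting to misspecification. arXiv:2305.14265.

\bibitem[Berger(1982)]{Berger82} Berger, J. (1982). Bayesian robustness and the Stein effect. \emph{Journal of the American Statistical Association} 77, 358--368.

\bibitem[Bickel(1983)]{Bickel83} Bickel, P. J. (1983). Minimax estimation of the mean of a normal distribution subject to doing well at a point. In \emph{Recent Advances in Statistics}, 511--528. Academic Press.

\bibitem[Bickel(1984)]{Bickel84} Bickel, P. J. (1984). Parametric robustness: small biases can be worthwhile. \emph{Annals of Statistics} 12, 864--879.

\bibitem[Bock(1975)]{Bock75} Bock, M. E. (1975). Minimax estimators of the mean of a multivariate normal distribution. \emph{Annals of Statistics} 3, 209--218.

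\bibitem[Brown and Low(1996)]{BL96} Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{Annals of Statistics} 24, 2524--2535.

\bibitem[Chakraborty and Maity(2026)]{CM26} Chakraborty, A. and Maity, S. (2026). The statistical cost of adaptation in multi-source transfer learning. arXiv:2605.09471.

\bibitem[Chen et al.(2021)]{CZY21} Chen, S., Zhang, B., and Ye, T. (2021). Minimax rates and adaptivity in combining experimental and observational data. arXiv:2109.10522.

\bibitem[Duan et al.(2006)]{Duan06} Duan, Y., Ye, K., and Smith, E. P. (2006). Evaluating water quality using power priors to incorporate historical information. \emph{Environmetrics} 17, 95--106.

\bibitem[Feller(1971)]{Feller71} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley.

\bibitem[Fourdrinier et al.(1998)]{FSW98} Fourdrinier, D., Strawderman, W. E., and Wells, M. T. (1998). On the construction of Bayes minimax estimators. \emph{Annals of Statistics} 26, 660--671.

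\bibitem[Green and Strawderman(1991)]{GS91} Green, E. J. and Strawderman, W. E. (1991). A James--Stein type estimator for combining unbiased and possibly biased estimators. \emph{Journal of the American Statistical Association} 86, 1001--1006.

\bibitem[Hodges and Lehmann(1952)]{HL52} Hodges, J. L. and Lehmann, E. L. (1952). The use of previous experience in reaching statistical decisions. \emph{Annals of Mathematical Statistics} 23, 396--407.

\bibitem[Ibrahim and Chen(2000)]{IC00} Ibrahim, J. G. and Chen, M.-H. (2000). Power prior distributions for regression models. \emph{Statistical Science} 15, 46--60.

\bibitem[Johnstone(1994)]{Johnstone94} Johnstone, I. M. (1994). On minimax estimation of a sparse normal mean vector. \emph{Annals of Statistics} 22, 271--289.

\bibitem[Kopp-Schneider et al.(2020)]{KCW20} Kopp-Schneider, A., Calderazzo, S., and Wiesenfarth, M. (2020). Power gains by using external information in clinical trials are typically not possible when requiring strict type I error control. \emph{Biometrical Journal} 62, 361--374.

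\bibitem[Neuenschwander et al.(2009)]{Neu09} Neuenschwander, B., Branson, M., and Spiegelhalter, D. J. (2009). A note on the power prior. \emph{Statistics in Medicine} 28, 3562--3566.

\bibitem[Pawel et al.(2023)]{Pawel23} Pawel, S., Aust, F., Held, L., and Wagenmakers, E.-J. (2023). Normalized power priors always discount historical data. \emph{Stat} 12, e591.

\bibitem[Reznik(2026)]{Reznik26} Reznik, Y. A. (2026). The optimal discounting parameter of the power prior under predictive log-loss. arXiv:2608.12159.

\bibitem[Shen et al.(2023)]{Shen23} Shen, Y., Carvalho, L. M., Psioda, M. A., and Ibrahim, J. G. (2023). Optimal priors for the discounting parameter of the normalized power prior. arXiv:2302.14230.

\bibitem[Stein(1981)]{Stein81} Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Annals of Statistics} 9, 1135--1151.

\bibitem[Strawderman(1971)]{Straw71} Strawderman, W. E. (1971). Proper Bayes minimax estimators of the multivariate normal mean. \emph{Annals of Mathematical Statistics} 42, 385--388.

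\bibitem[van der Vaart(1998)]{vdV98} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Viele et al.(2014)]{Viele14} Viele, K., Berry, S., Neuenschwander, B., et al. (2014). Use of historical control data for assessing treatment effects in clinical trials. \emph{Pharmaceutical Statistics} 13, 41--54.

\end{thebibliography}

\end{document}
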